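\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\K}{{\cal K}}
\newcommand{\M}{{\cal M}}
\newcommand{\U}{{\cal U}}
\newcommand{\Op}{{\cal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Ext}{Ext}

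\begin{document}
\title{The natural operations on Hochschild cochains.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent
ABSTRACT: McClure and Smith proved Deligne's conjecture by finding a copy of
the little 2-cubes operad among the natural operations on the Hochschild
complex. We determine all of the natural operations. For ring spectra, and for
DG algebras over $\Q$, the endomorphism operad of the Hochschild cochain functor
is exactly the little 2-cubes operad. Over $\Z$ and over $\Fp$ it is strictly
larger, and we express it in terms of the higher topological Hochschild
cohomology of the ground ring. We also determine the natural operations on the
Hochschild cohomology groups of ordinary algebras over any commutative ring,
with no assumption of linearity or coherence.
\end{quotation}

\section{Introduction.}

We start with an associative algebra $R$ over a field $k$. A Hochschild
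$p$-cochain of $R$ is a linear map $R^{\otimes p}\to R$. These cochains form a
complex $C^*(R)$, whose cohomology $HH^*(R)$ carries a cup product and a
bracket \cite{Ger}. Deligne's conjecture says that both come from an action of
the little 2-cubes operad $\C_2$ on $C^*(R)$. McClure and Smith proved this over
the integers. They showed that the operad ${\cal H}$ generated by the unit, the
cup product and the braces is quasi-isomorphic to the singular chains of $\C_2$,
and that an operad equivalent to $\C_2$ acts on the topological Hochschild
cohomology of a ring spectrum \cite[Theorems 1.1 and 3.3]{MS}. Other proofs
are in \cite{Tam,Vor,KS,BF}, and Lurie obtains the action from the universal
property of the center \cite[Section 5.3]{HA}.

In \cite{MS}, ${\cal H}$ is defined as a suboperad of the endomorphism operad of
the Hochschild cochain functor, and the larger operad is left undetermined.
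The best result we know about it is due to Batanin and Markl \cite{BM}; see
also \cite{BBM}. They consider the operations that are given by formulas built
from insertion of cochains, multiplication, the unit and permutation of
variables, and they prove that these form a model for $\C_2$. In this paper we
drop the assumption that an operation is given by such a formula. Over $\Z$ and
$\Fp$ this changes the answer.

We must first say what ``natural'' means, since a homomorphism of algebras does
not induce a map of Hochschild complexes. Naturality for isomorphisms is too
weak: it allows multiplication by a scalar that depends arbitrarily on the
isomorphism class of $R$. However, if $e$ is an idempotent of $S$ and $R=eSe$,
there is a restriction map $C^*(S)\to C^*(R)$, which takes $x$ to the cochain
\[
r_1\otimes\cdots\otimes r_p\longmapsto e\,x(r_1\otimes\cdots\otimes r_p)\,e .
\]
We call $R$ a {\it corner} of $S$. This is a special case of the functoriality
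of Hochschild cochains for fully faithful functors \cite{Kel}, and it is the
functoriality we use.

From now on $k$ is any commutative ring spectrum, and tensor products are
derived. If $k$ is an ordinary ring then a $k$-algebra is a DG algebra. We put
\[
C^*(R)=\hom_{R\otimes_kR\op}(R,R),\qquad HH^d(R)=\pi_{-d}C^*(R).
\]
This is the classical theory when $R$ is an ordinary algebra that is projective
over $k$, and it is Shukla's theory for other ordinary algebras. A corner of
$S$ is an algebra identified with the endomorphism algebra of a direct summand
of the module $S$. We give $C^*(R)$ the $E_2$-structure that it has as a center;
see \cite{Farr} for the comparison with Gerstenhaber's product and bracket.

Let $\M_k$ be the $\infty$-category whose objects are the categories $\Perf(R)$
of perfect modules over $k$-algebras, and whose morphisms are the fully faithful
$k$-linear functors. Then $C^*$ is a functor from $\M_k\op$ to $k$-modules. Let
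\[
\Op_k(n)=\Nat\bigl((C^*)^{\otimes n},C^*\bigr)
\]
be the $k$-module of natural transformations. Thus $\Op_k$ is the homotopy
invariant endomorphism operad of $C^*$, and Deligne's conjecture provides a map
of operads $(\C_2)_+\wedge k\to\Op_k$.

For a based space $Y$ let $Y\otimes k$ denote the tensor of $k$ with $Y$ in
commutative ring spectra. Thus $S^1\otimes k=THH(k)$, and $\hom_k(Y\otimes k,k)$
is the higher topological Hochschild cohomology of $k$ in the sense of
Pirashvili \cite{Pir}, \cite[Example 3.7]{MS}. Our first result is

\begin{theorem}\label{operad}
Let $Y_n$ be the wedge of a $2$-sphere and $n$ circles. For every $k$ and every
$n\geq0$ there is an equivalence
\[
\Op_k(n)\simeq\C_2(n)_+\wedge\hom_k(Y_n\otimes k,k).
\]
The little cubes operations form the summand given by the map from $Y_n$ to a
point. In particular, if $k$ is the sphere spectrum, or a field algebraic over
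$\Q$, then $(\C_2)_+\wedge k\to\Op_k$ is an equivalence of operads.
\end{theorem}

The circles account for natural transformations that exist on all $k$-modules.
The 2-sphere accounts for new operations that are specific to Hochschild
cochains. These can already be seen on the cohomology groups of ordinary
algebras, which we consider next.

\begin{definition}
A {\it natural operation of type $(d_1,\dots,d_n;d)$} on a class of $k$-algebras
is a family of functions
\[
\theta_R:HH^{d_1}(R)\times\cdots\times HH^{d_n}(R)\to HH^d(R),
\]
one for each $R$ in the class, which commutes with restriction to corners.
\end{definition}

The functions need not be additive, and need not be induced by anything on the
cochain level. Let $F$ be the free $E_2$-algebra over $k$ on classes
$x_1,\dots,x_n$, with $x_i\in\pi_{-d_i}$. The operations supplied by Deligne's
conjecture are the elements of $\pi_{-d}F$. Let $F^\flat$ be the universal
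$E_2$-algebra over $k$ that receives a map from $F$ and has no homotopy in
positive degrees.

\begin{theorem}\label{operations}
{\bf (i)} The natural operations of type $(d_1,\dots,d_n;d)$ on the class of all
$k$-algebras are in bijection with $\pi_{-d}\hom_k(S^2\otimes k,F)$.

{\bf (ii)} If $k$ is an ordinary commutative ring, the natural operations of this
type on the class of ordinary $k$-algebras are in bijection with
$\pi_{-d}\hom_k(S^2\otimes k,F^\flat)$. If every $d_i$ is positive then
$F^\flat=F$.
\end{theorem}

For a field, the groups $\pi_*F$ are known from the work of Cohen \cite{Coh}, and
we can be more explicit. An algebra $R$ over $\Fp$ has a class
$\omega(R)\in HH^3(R)$, the obstruction to lifting it to a flat algebra over
$\Z/p^2$.

\begin{corollary}\label{explicit}
Consider natural operations on ordinary $k$-algebras, with every $d_i$ positive.

{\bf (a)} If $k$ is a field algebraic over $\Q$, the operations form the free
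Gerstenhaber algebra on $x_1,\dots,x_n$.

{\bf (b)} If $k=\Fp$, every operation has a unique expression
$a+\omega\smallsmile b$ with $a,b\in\pi_*F$.

{\bf (c)} If $k=\Z$, the natural classes in $HH^d$ (the operations with $n=0$)
form a finite group for each $d>0$. For each prime $p$ the first $p$-torsion is
a copy of $\Z/p$ in degree $2p+1$. Its generator is nonzero on some ring whose
additive group is free.
\end{corollary}

So the little cubes give every natural operation in the rational and the
spherical cases, but not for rings. Two things are left inexplicit. We do not
compute $\pi_*F^\flat$ when some $d_i$ are zero. And when $\Op_k$ is larger than
the little cubes operad, we give its terms but no formula for its composition.

Our method is to regard an algebra with $n$ chosen Hochschild classes as an
algebra over the $E_2$-ring $F$. We then enlarge it by a triangular matrix
construction, in such a way that only the classes coming from $F$ extend. This
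works when the ground ring is the sphere, and other ground rings are reached
by an adjunction. The use of triangular algebras to compare Hochschild
complexes goes back to Happel \cite{Hap} and Keller \cite{Kel}, and the use of
algebras built from diagrams over posets goes back to Gerstenhaber and Schack
\cite{GS}. The resolutions in section \ref{sec-res} are a noncommutative form of
the hypercovers used for affine stacks \cite{Toen}. The closest analogue of
Theorem \ref{operad} that we know is Ramzi's calculation of the endomorphisms of
the Hochschild {\it homology} functor \cite{Ram}.

Section \ref{sec-glue} recalls what we need about centers and introduces the
gluing construction. In section \ref{sec-main} we state the main technical
result, Theorem \ref{main}, and deduce Theorem \ref{operations} and Corollary
\ref{explicit} from it. The first part of Theorem \ref{main} is proved in
section \ref{sec-lim}, and the second in sections \ref{sec-res} and
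\ref{sec-enlarge}. Section \ref{sec-operad} contains the proof of Theorem
\ref{operad}.

\section{Centers and gluing.}\label{sec-glue}

``Category'' will mean $\infty$-category, and $\hom$ denotes the mapping spectrum
in a stable category. A spectrum is {\it coconnective} if $\pi_i=0$ for $i>0$,
and {\it discrete} if $\pi_i=0$ for $i\neq0$. Limits over large categories are
formed in a larger universe.

Let $X,Y:P\to\D$ be diagrams in a stable category. Then $\hom(X,Y)$ is the limit
of the spectra $\hom(Xa,Yb)$ over the twisted arrow category of $P$, whose objects
are the arrows $a\to b$ \cite{Hau}. We write $\End(X)=\hom(X,X)$. The {\it center}
of $\D$ is
\[
Z(\D)=\End(\mathrm{id}_\D).
\]
If $\D$ is compactly generated then $Z(\D)$ is also the center of the subcategory
of compact objects, because the identity functor is left Kan extended from that
subcategory. For a ring spectrum $R$ we write $Z(R)=Z(\Perf(R))$. This is the
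topological Hochschild cohomology of $R$.

Let $A$ be an $E_2$-ring. Its modules form a monoidal category $\Mod_A$, and an
{\it $A$-algebra} is an associative algebra in $\Mod_A$. An {\it $A$-linear
category} is an idempotent complete stable category with a right action of
$\Perf(A)$ that is exact in each variable. Examples are the category $\Mod(R)$ of
left modules over an $A$-algebra and its subcategory $\Perf(R)$. We use two facts
from \cite[Sections 4.7.1, 4.8.5 and 5.3.1]{HA}.

\begin{description}
\item[\rm(A)] $Z(\D)$ is an $E_2$-ring, and the space of $A$-linear structures on
$\D$ is the space of $E_2$-maps $A\to Z(\D)$. If $\D$ is $k$-linear, the $k$-linear
endomorphisms of the identity form an $E_2$-algebra $Z_k(\D)$ over $k$. For an
$E_2$-algebra $A$ over $k$, the space of maps $A\to Z_k(\D)$ of such algebras is
the space of $A$-linear structures on $\D$ that extend the $k$-linear one. We have
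$Z_k(\Perf(R))=C^*(R)$.
\item[\rm(B)] The endomorphisms of an object $x$ of an $A$-linear category, acting
on the right, form an $A$-algebra $S$. The thick subcategory generated by $x$ is
$A$-linearly equivalent to $\Perf(S)$.
\end{description}

A thick subcategory of an $A$-linear category is closed under the action, because
$\Perf(A)$ is generated by its unit. Hence an $A$-linear structure restricts
uniquely along a fully faithful exact functor, naturally in $A$. By (A) and the
Yoneda lemma, $Z$ and $Z_k$ are therefore contravariant functors, with values in
$E_2$-algebras, for fully faithful functors. On underlying spectra they restrict
a natural transformation to a subcategory. If $R$ is a corner of $S$ then
$\Perf(R)\subset\Perf(S)$, and we obtain the restriction map of the introduction.

Let $\M_A$ be the category whose objects are the $A$-linear categories $\Perf(R)$
and whose morphisms are the fully faithful $A$-linear functors. By what we have
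just said:

\begin{description}
\item[\rm(C)] If $A$ is an $E_2$-algebra over $k$, then $\M_A$ is the category of
pairs consisting of an object $\D$ of $\M_k$ and a map $A\to Z_k(\D)$ of
$E_2$-algebras over $k$.
\end{description}

For a diagram $X$ in an $A$-linear category $\D$ there are maps
$A\to Z(\D)\to\End(X)$. We write $\overline Z(\D)$ and $\overline{\End}(X)$ for
the cofibers of the maps from $A$.

\begin{lemma}\label{poset}
Let $P$ be a weakly contractible poset and $X:P\to\D$ a diagram. Suppose that the
map $A\to\hom(Xa,Xb)$ given by the arrow $Xa\to Xb$ is an equivalence whenever
$a\leq b$. Then $A\to\End(X)$ is an equivalence.
\end{lemma}

\begin{proof}
$\End(X)$ is the limit of the constant diagram $A$ over the twisted arrow category
of $P$, and this category is weakly equivalent to $P$.
\end{proof}

\begin{lemma}\label{square}
Let $\eta:X\to Y$ be a map of diagrams in an $A$-linear category $\D$. Let $U$ be
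one of $X,Y$ and let $V$ be the other. Suppose that $A\to\End(U)$ is an
equivalence, and that composition with $\eta$ is an equivalence
$\End(V)\to\hom(X,Y)$. Then
\[
\overline Z(\D)\to\overline{\End}(V)
\]
has a null-homotopy, which is natural in the data.
\end{lemma}

\begin{proof}
Evaluating a natural transformation on $\eta$ gives a commutative square of
spectra under $A$:
\[
\begin{array}{ccc}
Z(\D)&\longrightarrow&\End(U)\\
\downarrow&&\downarrow\\
\End(V)&\longrightarrow&\hom(X,Y).
\end{array}
\]
Pass to the cofibers of the maps from $A$. The upper right corner becomes zero,
and the bottom map is an equivalence.
\end{proof}

We shall produce such maps $\eta$ by gluing. Given an $A$-linear functor
$\Phi:\D_0\to\D_1$, let $\Gl(\Phi)$ be the $A$-linear category of triples
$(c,e,\Phi c\to e)$ with $c\in\D_0$ and $e\in\D_1$. The projections to $\D_0$ and
$\D_1$ have the $A$-linear left adjoints
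\[
j(c)=(c,\Phi c,\mathrm{id}),\qquad i(e)=(0,e,0).
\]
Hence $i$ and $j$ are fully faithful, and
\begin{equation}\label{homs}
\hom(ie,jc)=\hom(e,\Phi c),\qquad\hom(jc,ie)=0 .
\end{equation}
The first identification is given by a natural map $i\Phi c\to jc$. Every object
is an extension of an object $ie$ by an object $jc$. A commutative square of
$A$-linear functors from $\Phi$ to $\Phi'$ induces a functor
$\Gl(\Phi)\to\Gl(\Phi')$. It is fully faithful if the functors $\D_0\to\D_0'$ and
$\D_1\to\D_1'$ are.

\section{Change of ground ring and the main theorem.}\label{sec-main}

An $E_2$-algebra over $k$ has an underlying $E_2$-ring, which receives a map from
$k$. The converse fails, because the image of $k$ need not be central in the
required coherent sense. We need the right adjoint of this forgetful functor.

The $E_2$-rings under $k$ are the $E_2$-algebras in the category of $E_2$-modules
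over $k$ \cite[Corollary 3.4.1.7]{HA}. That category is the category of modules
over $S^1\otimes k$, by \cite[Proposition 3.16]{Fra} and
\cite[Theorem 5.5.3.8]{HA}, and its tensor product is $\otimes_k$. The forgetful
functor is induced by the $E_2$-monoidal functor that restricts a $k$-module along
$S^1\otimes k\to k$. Its right adjoint is therefore induced by the lax
$E_2$-monoidal functor
\[
\Gamma(B)=\hom_{S^1\otimes k}(k,B).
\]
Since $k\otimes_{S^1\otimes k}k=S^2\otimes k$, for a $k$-module $V$ we have
\begin{equation}\label{gamma}
\Gamma(V)=\hom_k(S^2\otimes k,V).
\end{equation}

\begin{proposition}\label{change}
For a $k$-linear category $\D$ there is a natural equivalence
$Z_k(\D)\simeq\Gamma Z(\D)$ of $E_2$-algebras over $k$.
\end{proposition}

\begin{proof}
Let $B$ be an $E_2$-algebra over $k$. By (A), the space of maps $B\to Z_k(\D)$
over $k$ is the space of $B$-linear structures on $\D$ that extend the given
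$k$-linear structure. So is the space of maps $B\to Z(\D)$ of $E_2$-rings under
$k$.
\end{proof}

It follows that any map $A\to C^*(R)$ of $E_2$-algebras over $k$ has a natural
factorization
\begin{equation}\label{factor}
A\longrightarrow\Gamma A\longrightarrow C^*(R).
\end{equation}
This is the source of the new operations. Our main theorem implies that there
are no others. Its statement does not involve $k$.

\begin{theorem}\label{main}
Let $A$ be an $E_2$-ring.

{\bf (i)} The map $A\to\lim_{\D\in\M_A\op}Z(\D)$ is an equivalence.

{\bf (ii)} Every $A$-algebra $R$ is a corner of an $A$-algebra $S$ for which the
restriction map factors, in $E_2$-rings under $A$, as
\[
Z(S)\longrightarrow A\longrightarrow Z(R).
\]
If $A$ is coconnective and $R$ is discrete, then $S$ can be chosen discrete.
\end{theorem}

Before proving this we apply it to cohomology operations.

\begin{proof}[Proof of Theorem \ref{operations}]
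The coconnective $E_2$-algebras over $k$ are closed under limits and filtered
colimits, so $F^\flat$ exists. The space $\C_2(m)$ is equivariantly equivalent to
a finite free $\Sigma_m$-complex of dimension $m-1$, for example the complex
${\cal F}(m)$ of \cite{MS}. Hence if $k$ is ordinary and all $d_i\geq1$, the part of
$F$ of weight $m\geq1$ has its homotopy in degrees at most $(m-1)-m$. In that case
$F^\flat=F$.

Put $A=F$ in case (i) and $A=F^\flat$ in case (ii). In the rest of the proof,
``algebra'' means an algebra in the class under consideration. In case (ii) the
complex $C^*(R)$ is coconnective. So in both cases a homotopy class of maps
$A\to C^*(R)$ is the same thing as a tuple of classes $x_i\in HH^{d_i}(R)$. By (A)
and (B), such a map makes $R$ into an $A$-algebra. By \eqref{factor}, each element
of $\pi_{-d}\Gamma A$ defines a natural operation. In view of \eqref{gamma}, we
must show that every natural operation $\theta$ comes from exactly one element.

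For an $A$-algebra $R$ write $\theta(R)=\theta_R(x_1,\dots,x_n)$. Choose $S$ as in
Theorem \ref{main}(ii), and apply $\Gamma$. By Proposition \ref{change}, the map
$\Gamma A\to C^*(S)$ has a retraction, and $C^*(S)\to C^*(R)$ factors through
$\Gamma A$. Since $\theta(R)$ is the restriction of $\theta(S)$, it lies in the
image of $\pi_{-d}\Gamma A$.

Let $S_0$ be the algebra $S$ obtained from $R=0$. The map
$\pi_*\Gamma A\to HH^*(S_0)$ is injective, so $\theta(S_0)$ is the image of a
unique element $\alpha$. Now let $R$ be any $A$-algebra. The class
$\theta(R\times S_0)$ is the image of some $\beta$. Restriction to the corner $S_0$
gives $\beta=\alpha$. Restriction to the corner $R$ then shows that $\theta(R)$ is
the image of $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
(a) Here $k$ is a filtered colimit of \'etale $\Q$-algebras, so $S^1\otimes k=k$
and $\Gamma F=F$. By \cite{Coh}, $\pi_*F$ is the free Gerstenhaber algebra.

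(b) B\"okstedt's theorem \cite{Bok} says that $\pi_*THH(\Fp)=\Fp[u]$ with $u$ of
degree 2. So $k$ is the cofiber of multiplication by $u$ on $S^1\otimes k$. It
follows that $\Gamma$ preserves colimits and that $\Gamma k=k\oplus\Sigma^{-3}k$.
The multiplication map $\Gamma k\otimes_kV\to\Gamma V$ is an equivalence for $V=k$,
and hence for every $k$-module $V$. Thus $\pi_*\Gamma F$ is a free $\pi_*F$-module
on $1$ and any nonzero natural class of degree 3. It remains to see that $\omega$
is such a class.

To define $\omega(R)$, lift $R$ to a free $\Z/p^2$-module and lift its product to a
bilinear map. The associator of the lift is $p$ times a cocycle, which represents
$\omega(R)$. Given an idempotent, we can choose the lift to respect the Peirce
decomposition. This shows that $\omega$ commutes with restriction to corners.

To see that $\omega\neq0$, use the standard representation $V$ of $G=SL_4(\Fp)$,
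which does not lift to $\Z/p^2$ \cite{Sah}. Choose a finite connected poset with
fundamental group $G$, and regard $V$ as a representation of this poset by
isomorphisms. Adjoin a least element, extend $V$ by zero, and let $L$ be the
incidence algebra of the enlarged poset. Its Hochschild cohomology is the
cohomology of a cone \cite{GS}, so $HH^2(L)=0$. Hence every flat lift of $L$ is the
incidence algebra over $\Z/p^2$. Idempotents lift, so a flat lift of
\[
R=\begin{pmatrix}L&V\\0&\Fp\end{pmatrix}
\]
would give a lift of $V$. Therefore $\omega(R)\neq0$.

(c) The positive homotopy groups of $THH(\Z)$ are $\Z/i$ in degree $2i-1$ and zero
in even degrees \cite{Bok}. The bar filtration of $\Z\otimes_{THH(\Z)}\Z$ shows that
the positive homotopy groups of $S^2\otimes\Z$ are finite, and that the first
$p$-torsion is $\Z/p$ in degree $2p$. For $d>0$ we have
$\pi_{-d}\Gamma\Z=\Ext(\pi_{d-1}(S^2\otimes\Z),\Z)$. This gives the first two
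assertions, and the last follows from Remark \ref{free} below.
\end{proof}

\section{The limit of the centers.}\label{sec-lim}

In this section we prove part (i) of Theorem \ref{main}. We first express a center
in terms of simplices. For a small stable category $\D$, let $\Delta_\D$ be the
category whose objects are the functors $\sigma:[q]\to\D$ and whose morphisms are
the {\it injective} maps of ordinals over $\D$.

\begin{lemma}\label{simplices}
The category $\Delta_\D$ is weakly contractible, and the map
\[
Z(\D)\to\lim_{\sigma\in\Delta_\D\op}\End(\sigma)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Let $N$ be the simplicial space whose $q$-th term is the space of functors
$[q]\to\D$. The inclusion $\Delta_{\rm inj}\subset\Delta$ of the injective maps
does not change limits of cosimplicial objects or colimits of simplicial objects
\cite[Lemma 6.5.3.7]{HTT}. So the classifying space of $\Delta_\D$ is $|N|$. This is
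contractible, because $\D$ has a zero object.

For a simplicial space $Y$ over $N$, define a cosimplicial spectrum by
\[
E(Y)^m=\lim_{y\in Y_m}\hom(y(0),y(m)).
\]
The functor $\Tot E$ takes colimits to limits. If $Y\to N$ is the nerve of a
functor $\sigma$, then $\Tot E(Y)=\End(\sigma)$; this is the Bousfield--Kan formula
for an end \cite{Hau}. Hence the limit in the statement is $\Tot E(N')$, where $N'$
is the colimit over $\Delta_\D$ of the simplices $\Delta^q$. Explicitly,
\[
N'_m=\coprod_{[m]\twoheadrightarrow[q]}N_q,\qquad
E(N')^m=\prod_{[m]\twoheadrightarrow[q]}E(N)^q .
\]
Thus $E(N')$ is the right Kan extension to $\Delta$ of the restriction of $E(N)$ to
$\Delta_{\rm inj}$. It follows that
$\Tot E(N')=\lim_{\Delta_{\rm inj}}E(N)=\Tot E(N)=Z(\D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The category $\M_A$ has the initial object $0$, so the limit of the constant diagram
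$A$ is $A$. It therefore suffices to show that $L=\lim_{\M_A\op}\overline Z$ is zero.

Let $\K\to\M_A$ be the cocartesian fibration with fibers $\Delta_\D$. An object of
$\K$ is a pair $(\D,\sigma:[q]\to\D)$. A morphism consists of a fully faithful
$A$-linear functor and an injection of ordinals, compatible with the maps $\sigma$.
A limit over $\K\op$ can be computed by first taking limits over the fibers. So
Lemma \ref{simplices} shows that
\begin{equation}\label{rho}
L\longrightarrow\lim_{(\D,\sigma)\in\K\op}\overline{\End}(\sigma)
\end{equation}
is an equivalence. We shall show that it is also null.

Let $A[q]=\Fun([q]\op,\Perf(A))$, and let $\tau:[q]\to A[q]$ be the Yoneda diagram.
This is the free $A$-linear category on $[q]$. We have $\hom(\tau a,\tau b)=A$ for
$a\leq b$, so $\End(\tau)=A$ by Lemma \ref{poset}. An injection $[q]\to[q']$ induces
a fully faithful functor $A[q]\to A[q']$.

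For $(\D,\sigma)\in\K$, let $\tilde\sigma:A[q]\to\D$ be the $A$-linear functor with
$\tilde\sigma\tau=\sigma$. The category $\Gl(\tilde\sigma)$ is generated by finitely
many objects, so it belongs to $\M_A$ by (B). By the last remark of section
\ref{sec-glue}, $(\D,\sigma)\mapsto\Gl(\tilde\sigma)$ is a functor from $\K$ to
$\M_A$. It comes with a natural transformation $i:\D\to\Gl(\tilde\sigma)$. Hence
\eqref{rho} factors as
\[
L\longrightarrow\lim_{\K\op}\overline Z(\Gl(\tilde\sigma))
\longrightarrow\lim_{\K\op}\overline{\End}(i\sigma)
=\lim_{\K\op}\overline{\End}(\sigma).
\]
Now consider the natural map $\eta:i\sigma=i\tilde\sigma\tau\to j\tau$. We have
$\End(j\tau)=A$, and composition with $\eta$ is an equivalence
$\End(i\sigma)\to\hom(i\sigma,j\tau)$ by \eqref{homs}. By Lemma \ref{square}, the map
$\overline Z(\Gl(\tilde\sigma))\to\overline{\End}(i\sigma)$ is null, naturally in
$(\D,\sigma)$. So \eqref{rho} is null, and $L=0$.
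\end{proof}

\section{Cosimplicial resolutions by ordinary rings.}\label{sec-res}

The categories $A[q]$ in the last section have $A$ as a mapping spectrum. To stay
within ordinary algebras we must replace $A$ by a diagram of discrete
$A$-algebras. Throughout this section $A$ is a coconnective $E_2$-ring.

Call an $A$-module $M$ {\it admissible} if $M\otimes_Ac$ is coconnective for every
coconnective $A$-module $c$. Taking $c=A$, we see that admissible modules are
coconnective. They include $\Sigma^{-r}A$ for $r\geq0$. They are closed under tensor
products, extensions, direct sums and sequential colimits.

Call a cosimplicial spectrum {\it negligible} if its terms are coconnective and its
totalization is zero. For a cosimplicial object $M$, write $\Delta_n\cdot M$ for the
cosimplicial object whose $m$-th term is the sum of copies of $M^m$ indexed by the
maps $[n]\to[m]$ in $\Delta$.

\begin{lemma}\label{negligible}
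{\bf (a)} Negligible cosimplicial spectra are closed under extensions, direct sums
and sequential colimits.

{\bf (b)} If the terms of $M$ are coconnective then $\Delta_n\cdot M$ is negligible.
\end{lemma}

\begin{proof}
If the terms of $M$ are coconnective, the fiber of $\Tot M\to\Tot_sM$ has its
homotopy in degrees less than $-s$. Since $\Tot_s$ is a finite limit, $\Tot$
commutes with filtered colimits of such objects. This gives (a).

The cosimplicial abelian group $\Delta_n\cdot\Z$ is projective. Its normalized
complex is thus projective among cochain complexes in degrees $\geq0$. Every such
complex is a quotient of a contractible one, so a projective one is contractible.
By the Eilenberg--Zilber theorem,
$\pi_t(\Delta_n\cdot M)=(\Delta_n\cdot\Z)\otimes\pi_tM$ is acyclic for every $t$.
The spectral sequence of the totalization converges, by the first sentence of the
proof, and (b) follows.
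\end{proof}

\begin{proposition}\label{resolution}
There is a cosimplicial $A$-algebra $\Lambda$ whose terms are discrete and
admissible, such that
\[
c\longrightarrow\Tot(\Lambda\otimes_Ac)
\]
is an equivalence for every coconnective $A$-module $c$.
\end{proposition}

\begin{proof}
We attach cells to algebras in the monoidal category of cosimplicial $A$-modules,
with the termwise tensor product. Begin with the constant algebra $B_0=A$. Suppose
that $B=B_s$ has been constructed and has admissible terms.

An element of $\pi_{-r}B^n$ determines a map $\Delta_n\cdot\Sigma^{-r}A\to B$. Let
$W\to B$ be the sum of these maps over all $n\geq0$, all $r\geq1$ and all elements.
Define $B_{s+1}$ to be the pushout of algebras
\[
A\longleftarrow T(W)\longrightarrow B,
\]
where $T$ is the tensor algebra and the map on the left sends $W$ to zero. By the
usual filtration of a free extension \cite[proof of Lemma 6.2]{SS}, $B_{s+1}$ is the
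colimit of a sequence that starts with $B$ and has successive cofibers
\begin{equation}\label{layers}
B\otimes_A(\Sigma W\otimes_AB)^{\otimes m},\qquad m\geq1.
\end{equation}
The terms of $\Sigma W$ are sums of modules $\Sigma^{1-r}A$ with $r\geq1$, so they
are admissible. Hence the terms of \eqref{layers} and of $B_{s+1}$ are admissible.

Let $c$ be coconnective. Expanding the first factor $\Sigma W$ in \eqref{layers}, we
see that the tensor product of \eqref{layers} with $c$ is a sum of objects
$\Delta_n\cdot M$, where $M$ has coconnective terms. By Lemma \ref{negligible}, the
cofiber of $B_s\otimes_Ac\to B_{s+1}\otimes_Ac$ is negligible.

Let $\Lambda$ be the colimit of the $B_s$. Its terms are admissible, and hence
coconnective. They have no negative homotopy, because every negative class in $B_s$
dies in $B_{s+1}$. Finally, the cofiber of $c\to\Lambda\otimes_Ac$ is negligible by
Lemma \ref{negligible}(a).
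\end{proof}

We need a similar resolution for diagrams of modules. Let $P$ be a poset. We regard
$\Lambda$ as an algebra in $\Fun(P\op\times\Delta,\Mod_A)$ that is constant in the
first variable. We regard an $A$-algebra $R$ as an algebra that is constant in both.

\begin{proposition}\label{bimodule}
Let $R$ be a discrete $A$-algebra and $G$ a functor from $P\op$ to discrete right
$R$-modules. There is a $(\Lambda,R)$-bimodule $M$ in $\Fun(P\op\times\Delta,\Mod_A)$
with discrete values, together with an equivalence of right $R$-modules
$G(a)\simeq\Tot M(a,-)$ that is natural in $a\in P$.
\end{proposition}

\begin{proof}
Begin with $M_0=\Lambda\otimes_AG$. Its values are coconnective, and it has the
required totalization by Proposition \ref{resolution}. The free bimodule on a
generator at $(a,[n])$ has the value $\Delta_n\cdot(\Lambda\otimes_AR)$ at each
$b\leq a$, and the value zero at other elements of $P$. It is therefore negligible
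at each element of $P$, and so are its desuspensions.

Let $M_{s+1}$ be the cofiber of a map to $M_s$, from a sum of free bimodules
desuspended at least once, which hits every negative homotopy class of every value
of $M_s$. The cofiber of $M_s\to M_{s+1}$ is negligible at each element of $P$. So
the colimit $M$ has coconnective values and the same totalization as $M_0$. Its
values have no negative homotopy by construction.
\end{proof}

\section{Enlarging an algebra.}\label{sec-enlarge}

In this section we prove part (ii) of Theorem \ref{main}. We say that we are in the
{\it discrete case} if $A$ is coconnective and $R$ is discrete. The main step is

\begin{proposition}\label{step}
Every $A$-algebra $R$ is a corner of an $A$-algebra $R^+$ such that
$\overline Z(R^+)\to\overline Z(R)$ is null. In the discrete case $R^+$ can be chosen
discrete.
\end{proposition}

\begin{proof}
{\it The diagram.} In the discrete case let ${\cal P}$ be the category of finitely
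generated free $R$-modules. Otherwise let ${\cal P}=\Perf(R)$. Restriction to
${\cal P}$ is fully faithful on colimit-preserving endofunctors of $\Mod(R)$. (In the
discrete case this holds because $\Mod(R)$ is the stabilization of the completion of
${\cal P}$ under sifted colimits; compare \cite{JP}.) So $Z(R)$ is the endomorphism
spectrum of the inclusion ${\cal P}\to\Mod(R)$.

Every small category is a localization of a poset \cite{BK},
\cite[Theorem 6.3.7.1]{Ker}. Choose a poset $P$ and a localization $P\to{\cal P}$,
and let $Y:P\to\Mod(R)$ be the composite. Precomposition with a localization is fully
faithful, so
\begin{equation}\label{detect}
Z(R)\simeq\End(Y).
\end{equation}
A localization is also a weak homotopy equivalence, and ${\cal P}$ has a zero object.
So $P$ is weakly contractible. Let $G(a)=\hom(Ya,R)$, a right $R$-module.

\medskip\noindent
{\it The gluing.} In the discrete case take $\Lambda$ and $M$ from Propositions
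\ref{resolution} and \ref{bimodule}. Otherwise take $\Lambda=A$ and $M=G$, both
constant in the cosimplicial variable. In either case $\Tot\Lambda=A$ and
$\Tot M(a,-)=G(a)$.

Let $\E$ be the $A$-linear category of left $\Lambda$-modules in
$\Fun(P\op\times\Delta,\Mod_A)$. It has compact generators $g_{a,n}$, where $g_{a,n}$
corepresents evaluation at $(a,[n])$. The value of $g_{a,n}$ at $(b,[m])$ is a sum of
copies of $\Lambda^m$. The bimodule $M$ defines a colimit-preserving $A$-linear functor
\[
\Phi:\Mod(R)\to\E,\qquad\Phi c=M\otimes_Rc.
\]
Let $\D=\Gl(\Phi)$. The two projections from $\D$ preserve colimits and together
detect equivalences. So $jR$ and the $ig_{a,n}$ are compact generators of $\D$.

Let $x$ be the direct sum of these generators, and let $R^+$ be its endomorphism
algebra. The summand $jR$ exhibits $R$ as a corner of $R^+$. The thick subcategory
generated by $x$ contains all compact objects of $\D$. Hence the restriction map
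factors as
\begin{equation}\label{through}
Z(R^+)\longrightarrow Z(\D)\longrightarrow Z(R).
\end{equation}
By \eqref{homs}, the mapping spectrum between two generators is zero, or $R$, or a
value of $M$, or a sum of copies of a term of $\Lambda$. In the discrete case all of
these are discrete. Since the generators are compact, $R^+$ is a product of direct
sums of such spectra, and it too is discrete.

\medskip\noindent
{\it The null-homotopy.} For $a\in P$ let $Xa\in\E$ be the module whose value at
$(b,[m])$ is $\Lambda^m$ if $b\leq a$ and zero otherwise. These modules form a diagram
$X:P\to\E$. Since $Xa$ is the free $\Lambda$-module on a diagram that is representable
in the first variable and constant in the second, we have
\[
\hom(Xa,e)=\Tot e(a,-)\qquad(e\in\E).
\]
For $a\leq b$ this gives $\hom(Xa,Xb)=\Tot\Lambda=A$. So $\End(X)=A$ by Lemma
\ref{poset}. For a perfect $R$-module $c$ it gives equivalences
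\[
\hom(Xa,\Phi c)=\Tot\bigl(M(a,-)\otimes_Rc\bigr)\simeq G(a)\otimes_Rc\simeq\hom(Ya,c),
\]
natural in $a$ and $c$. By the Yoneda lemma they are induced by a map of diagrams
$X\to\Phi Y$. Let $\eta$ be the composite $iX\to i\Phi Y\to jY$. By \eqref{homs},
composition with $\eta$ is an equivalence $\End(jY)\to\hom(iX,jY)$.

Lemma \ref{square} now shows that $\overline Z(\D)\to\overline{\End}(jY)$ is null. By
\eqref{detect}, this is the map $\overline Z(\D)\to\overline Z(R)$. The proposition
follows from \eqref{through}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $R_0=R$ and $R_{s+1}=R_s^+$. Let $\U$ be the union of the sequence of $A$-linear
categories
\[
\Perf(R_0)\subset\Perf(R_1)\subset\cdots .
\]
Since $\Fun(\U,\U)=\lim_s\Fun(\Perf(R_s),\U)$ and the inclusions are fully faithful,
we have $Z(\U)=\lim_sZ(R_s)$. Thus $\overline Z(\U)$ is the limit of a tower of null
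maps, and the $E_2$-map $A\to Z(\U)$ is an equivalence.

Let $S$ be the endomorphism algebra of $\bigoplus_sR_s$ in the ind-completion of $\U$.
Then $R$ is a corner of $S$, and $\Perf(R)\subset\U\subset\Perf(S)$. The restriction
maps $Z(S)\to Z(\U)\to Z(R)$ give the required factorization. In the discrete case
each $\hom(R_s,R_t)$ is a retract of the discrete spectrum $R_{\max(s,t)}$, so
$S=\prod_s\bigoplus_t\hom(R_s,R_t)$ is discrete.
\end{proof}

\begin{remark}\label{free}
Suppose that $A=k$ is an ordinary commutative ring and that $R$ is an ordinary algebra
which is free as a $k$-module. Then $S$ can be chosen free as well. Indeed, in the
proof of Proposition \ref{step} we may take $\Lambda=k$ and $M=G$. The generators of
$\D$ then span an ordinary $k$-linear category whose Hom modules are free. Instead of
the endomorphism algebra of their sum, use the algebra obtained by adjoining a unit to
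$\bigoplus_{g,g'}\hom(g,g')$. It is free over $k$. The projective modules given by the
idempotents $\mathrm{id}_g$ span the same $k$-linear category, so its perfect modules
again contain the compact objects of $\D$. The same change can be made in the
definition of $S$. Starting from $R=0$, we obtain an algebra $S_0$, free over $k$, for
which $\pi_*\Gamma k\to HH^*(S_0)$ is injective.
\end{remark}

\section{The endomorphism operad.}\label{sec-operad}

In this section we prove Theorem \ref{operad}. For a $k$-module $V$, let
\[
F(V)=\bigoplus_{m\geq0}\bigl(\C_2(m)_+\wedge V^{\otimes m}\bigr)_{h\Sigma_m}
\]
be the free $E_2$-algebra over $k$ on $V$.

\begin{proposition}\label{kan}
The right Kan extension of $C^*:\M_k\op\to\Mod_k$ along itself is the functor
$V\mapsto\Gamma F(V)$.
\end{proposition}

\begin{proof}
The maps \eqref{factor} define a natural transformation from $\Gamma F$ to the Kan
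extension. The value of the Kan extension at $V$ is the limit of $Z_k(\D)$ over all
pairs $(\D,V\to Z_k(\D))$. By (C), these pairs form the category $\M_{F(V)}\op$. Since
$\Gamma$ preserves limits, Proposition \ref{change} and Theorem \ref{main}(i) identify
the limit with $\Gamma F(V)$.
\end{proof}

It follows that $\Op_k(n)$ is the spectrum of natural transformations
$V^{\otimes n}\to\Gamma F(V)$ of endofunctors of $\Mod_k$. The diagonal functor
$\Mod_k\to(\Mod_k)^n$ has the direct sum as a left adjoint. So if we write
$J(V_1,\dots,V_n)=V_1\otimes\cdots\otimes V_n$, then
\begin{equation}\label{multi}
\Op_k(n)\simeq\Nat\bigl(J,\ \Gamma F(V_1\oplus\cdots\oplus V_n)\bigr).
\end{equation}
The functor $F(V_1\oplus\cdots\oplus V_n)$ is the sum, over all $m_1,\dots,m_n\geq0$, of
the functors
\[
F_{m_1,\dots,m_n}=\bigl(\C_2(m)_+\wedge V_1^{\otimes m_1}\otimes\cdots\otimes
V_n^{\otimes m_n}\bigr)_{h(\Sigma_{m_1}\times\cdots\times\Sigma_{m_n})},
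\]
where $m=\sum m_i$. The next lemma shows that only $F_{1,\dots,1}$ contributes to
\eqref{multi}.

\begin{lemma}\label{vanish}
Fix $i$, and let $N$ be a direct sum, possibly infinite, of functors
$F_{m_1,\dots,m_n}$. Suppose either that $m_i=0$ in every summand, or that $m_i\geq2$
in every summand. Then $\Nat(J,\Gamma N)=0$.
\end{lemma}

\begin{proof}
In the first case $\Gamma N$ does not depend on $V_i$. So in computing $\Nat$ we may
replace $J$ by its colimit over the variable $V_i$. This colimit is the value at the
terminal object $V_i=0$, which is zero.

In the second case $N$ vanishes when $V_i=0$. Any functor $H$ with this property has a
natural assembly map
\[
\Sigma^2H(\dots,V_i,\dots)\to H(\dots,\Sigma^2V_i,\dots).
\]
For $F_{m_1,\dots,m_n}$ it is induced by the diagonal map
$\C_2(m)_+\wedge S^2\to\C_2(m)_+\wedge S^{2m_i}$. Given $c\in\C_2(m)$, let
$z(c)\in({\mathbb R}^2)^{m_i}$ list the centers of the $m_i$ cubes that belong to the
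$i$-th variable. These centers are distinct, so $z(c)$ is not on the diagonal. Therefore
\[
(c,v,t)\longmapsto\bigl(c,\ (v,\dots,v)+t\,z(c)\bigr),\qquad0\leq t\leq\infty,
\]
is an equivariant null-homotopy. Hence the assembly map of $N$ is null as a natural
transformation. So is that of $\Gamma N$, since $\Gamma$ is exact.

The assembly map of $J$ is an equivalence. By naturality of assembly, the identity map
of $\Nat(J,\Gamma N)$ factors through the map induced by the assembly map of
$\Gamma N$. So this spectrum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{operad}]
Group the summands other than $F_{1,\dots,1}$ according to the least $i$ with
$m_i\neq1$, and according to whether $m_i=0$ or $m_i\geq2$. This gives finitely many
functors to which Lemma \ref{vanish} applies. Since $F_{1,\dots,1}=\C_2(n)_+\wedge J$
and $\C_2(n)$ has the homotopy type of a finite complex, \eqref{multi} becomes
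\[
\Op_k(n)\simeq\C_2(n)_+\wedge\Nat(J,\Gamma J).
\]

As an endofunctor of $\Mod_k$, $\Gamma$ has the left adjoint
$V\mapsto k\otimes_{S^1\otimes k}V=(S^2\otimes k)\otimes_kV$. So $\Nat(J,\Gamma J)$ is the
spectrum of natural transformations from $(S^2\otimes k)\otimes_kJ$ to $J$. Both of these
functors $(\Mod_k)^n\to\Mod_k$ preserve colimits in each variable. Evaluation at
$(k,\dots,k)$ identifies the full subcategory of such functors with the category of
modules over the smash power $k^{\wedge(n+1)}$. Our two functors correspond to
$S^2\otimes k$ and to $k$. The action on $S^2\otimes k$ comes from a map of $n+1$ points
to $S^2$, and the mapping cone of that map is homotopy equivalent to $Y_n$. Therefore
\[
\Nat(J,\Gamma J)\simeq\hom_{k^{\wedge(n+1)}}(S^2\otimes k,k)
\simeq\hom_k(Y_n\otimes k,k).
\]

By \eqref{factor}, the little cubes operations are those that come from the unit map
$F\to\Gamma F$. They correspond to the map $k\to\hom_k(Y_n\otimes k,k)$ induced by
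$Y_n\to*$, which is split by the basepoint.

Finally, suppose that $k$ is the sphere spectrum or a field algebraic over $\Q$. Then
$S^1\otimes k=k$, and hence $S^2\otimes k=k$. Wedges go to tensor products over $k$, so
$Y_n\otimes k=k$. The map of operads $(\C_2)_+\wedge k\to\Op_k$ is then an equivalence in
every arity.
\end{proof}

\end{document}
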